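\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\fF}{\mathfrak F}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
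\newcommand{\wick}[1]{{:}#1{:}}

\title{The Scaling Limits of Gaussian Subordination in Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a stationary Gaussian process in a Hilbert space whose correlation operators decay like $t^{-B}$, where $B$ is a bounded self-adjoint operator that need not have eigenvalues. We classify the scaling limits of the partial sums of all square-integrable functionals of $X$. If $B$ is bounded away from zero, every limit point is either a Brownian motion or the integral of a homogeneous Wick polynomial in fractional Gaussian noises, and every such integral occurs. In general these noises are not limits of linear functionals of $X$. They are created by the nonlinearity, and the chaos order drops in the limit. The condition on $B$ is sharp. Without it, for every $H\in(1/2,1)$ we construct a functional whose sums converge to an $H$-self-similar process that is built from imaginary multiplicative chaos and lies in no finite sum of Wiener chaoses. As an application, we treat excursion areas of spherical fields that have no multipole of strongest memory. There a quadratic term produces fractional Brownian motion, and an odd functional can converge to a process in the second chaos.
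\end{abstract}

\section{Introduction}

Let $\{X_s\}_{s\in\TT}$, with $\TT=\ZZ$ or $\RR$, be a centered stationary Gaussian process in a separable Hilbert space $\HH$. For a centered square-integrable functional $G$, consider
\begin{equation}\label{eq:S}
S_T(t)=\int_0^{Tt}G[X_s]\,ds,\qquad t\in[0,1].
\end{equation}
When $\TT=\ZZ$ we read $X_s$ as $X_{\lceil s\rceil}$, so that $S_T$ is the interpolated partial-sum process. We ask which processes can appear as limits of $S_T$ after normalization.

For $\HH=\RR$ and a regularly varying covariance the answer is classical. The limit is a Brownian motion, by Breuer and Major \cite{BM}, or a Hermite process, by Dobrushin and Major \cite{DM} and Taqqu \cite{Taq}. Finite-dimensional inputs are treated in \cite{Arc,Maj}. All these non-central limit theorems rest on one mechanism: a fixed part of the Hermite expansion of $G$ dominates, and the limit is that part evaluated at the scaling limit of $X$.

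For infinite-dimensional inputs, the short-memory case is studied in \cite{DZ}. D\"uker, Ruiz-Medina and Zoubouloglou \cite{DRZ} recently proved a non-central limit theorem. They assume that $X$ has independent coordinates, that its memory parameters stay away from the boundary of stationarity, and that some Hermite term of $G$ attains the largest growth exponent. The last assumption is what keeps the classical mechanism working. It is automatic in finite dimension, but in infinite dimension it is a real restriction. It fails for every $G$ if the memory operator has no eigenvalues, and it can fail for the squared norm. It can also fail for the excursion area of a spherical field, a case excluded in \cite{MRV} and left open in \cite[Remark~7.1]{DRZ}.

We show that the mechanism itself changes, and we determine what replaces it. The role of the Hermite rank is taken by the bottom $\lambda$ of the spectral measure of $G$ for an Ornstein--Uhlenbeck operator built from the memory of $X$. Theorem~\ref{thm:main} covers every square-integrable $G$ and requires neither diagonalization nor attainment. For $\lambda\ge1$ all limit points are Brownian. For $\lambda<1$ they all have the form
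\begin{equation}\label{eq:formal}
Z(t)=\int_0^t\wick{P(Y_1(s),Y_2(s),\dots)}\,ds,
\end{equation}
where the $Y_j$ are fractional Gaussian noises with exponents $\beta_j$, and $P$ is homogeneous of degree $\lambda$ when $Y_j$ is given degree $\beta_j$. Conversely, every such process is a limit. A noise $Y_j$ may come from a chaos of $X$ of order $d>1$, and then $\beta_j$ is a sum of $d$ exponents of $X$. So the chaos order of the limit can be lower than the Hermite rank of $G$. Gaussian limits under long memory are known when a spatial domain grows with time \cite{LMNP}, whereas here $X$ and $G$ are fixed.

The classification uses a spectral gap: the decay exponents of $X$ must stay away from zero. Theorem~\ref{thm:nogap} shows that it is false without the gap, even for independent coordinates. The limit we obtain is built from imaginary multiplicative chaos \cite{JSW} and is not a Gaussian polynomial of any degree. As far as we know, it has not appeared before in the theory of Gaussian subordination.

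The proof of Theorem~\ref{thm:main} has three steps. First, the reduction principle yields a kernel $c_T$ that moves with $T$. It is an approximate eigenvector of the Ornstein--Uhlenbeck operator, but it may tend weakly to zero. Second, we expand $c_T$ in Wick products of asymptotically Gaussian, or \emph{primitive}, kernels. Such decompositions go back to De and Servedio \cite{DS} and Herry, Malicet and Poly \cite{HMP}. The Fock space form that we use, and the word primitive, are due to Assaad \cite{Ass}; ultraproducts serve a related purpose in \cite{CSUY}. We add that the decomposition commutes with the memory operator and that only its point spectrum can contribute. Third, we show that a primitive kernel stays primitive under time integration, so that it generates a fractional Gaussian noise.

Section~\ref{sec:pre} fixes the notation, Section~\ref{sec:main} states the results, and Section~\ref{sec:lim} constructs the limits. The theorems are proved in Section~\ref{sec:proofs}, using three lemmas from Section~\ref{sec:aux}. Section~\ref{sec:app} contains two applications.

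\section{Preliminaries}\label{sec:pre}

\subsection{Standardized coordinates}

Let $\gamma$ be the law of $X_0$ and $Q$ its covariance operator, which we may assume injective. If $\TT=\RR$, we take $X$ measurable and mean-square continuous. The formula $W_{Q^{1/2}h}(x)=\ip xh$ extends to an isometry $h\mapsto W_h$ from $\HH$ into $L^2(\gamma)$. Let $\mathfrak H$ be the Gaussian Hilbert space of the whole process. Define isometries $\iota_s:\HH\to\mathfrak H$ and correlation operators $R$ by
\[
\iota_sh=W_h(X_s),\qquad R(s-s')=\iota_s^*\iota_{s'}\quad(s,s'\in\TT).
\]
The letter $C$ denotes constants that may change from line to line, and $T\ge1$ ranges over $\TT$. We use the theorems of Karamata and Potter on regular variation \cite[Chapter~1]{BGT}.

\subsection{Wiener chaos and Wick products}

Let $\fF=\bigoplus_{q\ge1}\HH^{\odot q}$, with norm $\|f\|^2=\sum_qq!\|f_q\|^2_{\HH^{\otimes q}}$. We use the same norm for kernels over $\mathfrak H$, so that the sum of multiple Wiener integrals $\cI(f)=\sum_qI_q(f_q)$ is an isometry. We write $f\diamond f'$ for the symmetrized tensor product, $p^{\diamond\kk}=p_1^{\diamond k_1}\diamond p_2^{\diamond k_2}\diamond\cdots$ for a finitely supported multi-index $\kk$, and $\Gamma(V)=\bigoplus_qV^{\otimes q}$ for an operator $V$. The chaos expansion \cite{Jan,NP} identifies a centered $G\in L^2(\gamma)$ with a kernel $g=(g_q)\in\fF$, and
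\[
G[X_s]=\cI(\Gamma(\iota_s)g).
\]

\subsection{Primitive sequences}

Let $E$ be a Hilbert space, $f\in E^{\odot q}$ and $1\le r<q$. We write $f^{[r]}$ for $f$ viewed as a Hilbert--Schmidt operator from $E^{\otimes r}$ to $E^{\otimes(q-r)}$. The contraction $f\otimes_rf'$ is then $f^{[r]}(f'^{[r]})^*$. A bounded sequence $f_n\in E^{\odot q}$ is \emph{primitive} if $\|f_n^{[r]}\|_{\rm op}\to0$ for all $1\le r<q$. For $q=1$ every bounded sequence is primitive. The Schatten norms satisfy $\|\cdot\|_{\rm op}^2\le\|\cdot\|_{\mathcal S_4}^2\le\|\cdot\|_{\rm op}\|\cdot\|_{\mathcal S_2}$, so an equivalent condition is
\[
\|f_n\otimes_rf_n\|=\|f_n^{[r]}\|_{\mathcal S_4}^2\to0,\qquad 1\le r<q.
\]

\section{Assumptions and main results}\label{sec:main}

\subsection{Assumptions}

\begin{assumption}\label{ass}
There are a bounded self-adjoint operator $B$ on $\HH$ and a continuous slowly varying function $\kappa:[0,\infty)\to(0,\infty)$ such that
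\begin{equation}\label{eq:R}
R(t)=D(t)L(t)D(t),\qquad D(t)=\kappa(t)^{1/2}(1+t)^{-B/2},\qquad t\ge0,
\end{equation}
and the following hold.
\begin{enumerate}[label=(\roman*)]
\item (Slow variation.) The operators $L(t)$ are uniformly bounded, and $\|L(t)-L(t')\|\to0$ whenever $t,t'\to\infty$ with $t/t'$ bounded away from $0$ and $\infty$.
\item (Spectral gap.) $B\ge\varepsilon\Id$ for some $\varepsilon\in(0,1]$.
\end{enumerate}
\end{assumption}

The operators $L(t)$ need not be symmetric or convergent, and they need not commute with $B$. The memory operator of \cite{DRZ} corresponds to $A=\Id-B$.

Let $\cL$ be the Ornstein--Uhlenbeck operator with drift $B$. It acts on $\HH^{\otimes q}$ as the sum of the $q$ copies of $B$ acting on one factor each. Let $\nu_G$ be the spectral measure of $g$ for $\cL$. The \emph{spectral rank} of $G\ne0$ is
\[
\lambda=\lambda(G)=\inf\operatorname{supp}\nu_G .
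\]
Put $q_*=\lfloor1/\varepsilon\rfloor$, so that $\cL\ge(q_*+1)\varepsilon>1$ on the chaoses of order above $q_*$. Define
\begin{equation}\label{eq:a}
m(t)=\sum_{q\le q_*}\|\Gamma(D(t))g_q\|^2,\qquad
a(T)^2=\begin{cases}T^2m(T),&\lambda<1,\\ T\bigl(1+\int_0^Tm(t)\,dt\bigr),&\lambda\ge1.\end{cases}
\end{equation}

\subsection{Main theorems}

In Section~\ref{sec:herm} we define fractional noises $Y=(Y_j)$ with exponents $\beta=(\beta_j)$ and the processes $Z_\kk(t)=\int_0^t\wick{\prod_jY_j(s)^{k_j}}\,ds$. A \emph{process of Hermite type} with index $H=1-\lambda/2\in(1/2,1)$ is a series
\begin{equation}\label{eq:Z}
Z=\sum_{\beta\cdot\kk=\lambda}c_\kk Z_\kk,\qquad\sum_\kk\kk!\,c_\kk^2<\infty .
\end{equation}
This is the meaning of \eqref{eq:formal}.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds, and let $G\in L^2(\gamma)$ be centered and nonzero.
\begin{enumerate}[label=(\roman*)]
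\item Let $\lambda<1$. Then $a$ is regularly varying with index $H=1-\lambda/2$. Every sequence $T_n\to\infty$ has a subsequence along which $S_T/a(T)$ converges in law in $C[0,1]$ to a process \eqref{eq:Z} with $\sum\kk!\,c_\kk^2=1$. There are integers $d_j\ge1$ such that $\beta_j$ is a sum of $d_j$ points of the spectrum of $B$, and $c_\kk=0$ unless $g_{d\cdot\kk}\ne0$. If $L(t)\to\Id$ in norm, the noises $Y_j$ are independent. For countably many functionals of spectral rank less than one, the convergence holds jointly, with a common noise $Y$.
\item Let $\lambda\ge1$. Every sequence $T_n\to\infty$ has a subsequence along which the finite-dimensional distributions of $S_T/a(T)$ converge to those of a Brownian motion with some variance $\sigma^2\ge0$.
\end{enumerate}
Conversely, every process of Hermite type with index $H$ is the limit in $C[0,1]$ of $T^{-H}S_T$, as $T\to\infty$, for some Gaussian sequence satisfying Assumption~\ref{ass} and some $G$.
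\end{theorem}

Assumption~\ref{ass} allows $L(t)$ to vanish, so the limit may be zero. A positivity condition excludes this, and then the classification applies to every normalization.

\begin{corollary}\label{cor}
In Theorem~\ref{thm:main}(i), suppose that there are $b>\lambda$ and $\delta>0$ such that, for large $t$, the compression of $L(t)$ to the range of $\one_{[0,b]}(B)$ is self-adjoint and at least $\delta\Id$. Then $\Var S_T(1)\asymp a(T)^2$ as $T\to\infty$. If $S_{T_n}/b_n$ converges in finite-dimensional distributions for some $T_n\to\infty$ and $b_n>0$, the limit is of Hermite type with index $H$.
\end{corollary}

Corollary~\ref{cor} applies to independent coordinates with correlations $(1+|t|)^{-\beta_j}$, $\beta_j\in(0,1)$, as soon as $\inf_j\beta_j>0$. The next theorem shows that its conclusion fails for every other member of this family.

\begin{theorem}\label{thm:nogap}
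Let $R(t)=(1+|t|)^{-B}$, where $B$ is diagonal with eigenvalues $\beta_j\in(0,1)$ and $\inf_j\beta_j=0$. Let $H\in(1/2,1)$ and $\lambda=2-2H$. There are a centered $G\in L^2(\gamma)$ of spectral rank $\lambda$ and a regularly varying function $b$ of index $H$ such that
\[
S_T/b(T)\xrightarrow{\ d\ }\Xi_\lambda\quad\text{in }C[0,1],\qquad T\to\infty .
\]
Here $\Xi_\lambda$ is the imaginary chaos process \eqref{eq:Xi}. It is $H$-self-similar with stationary increments, and $\Xi_\lambda(1)$ does not have the law of any element of a finite sum of Wiener chaoses.
\end{theorem}

\subsection{Discussion of the assumptions}

\begin{remark}
For scalar $B=\beta$ and Hermite rank $q$ we have $\lambda=q\beta$. For diagonal $B$, the number $1-\lambda/2$ is the supremum of the effective exponents in \cite{DRZ}, and their attainment assumption says that $\nu_G$ has an atom at $\lambda$. If $\kappa=1$, $\lambda<1$ and there is no such atom, then $a(T)=o(T^H)$, so the power normalization gives only the zero limit. Section~\ref{sec:norm} shows that subsequences cannot be avoided in general.
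\end{remark}

\begin{remark}
Let $G=\sum_iG_iv_i$ take values in a Hilbert space $\HH_2$ with orthonormal basis $(v_i)$, and let $\lambda(G_i)<1$ for all $i$. By \eqref{eq:tight} below and Kolmogorov's criterion, $M_i=\sup_T\E\|\ip{S_T}{v_i}/a_i(T)\|_\infty^2$ is finite. Choose $w_i>0$ with $\sum_iw_i^2M_i<\infty$, and normalize by the operator $v_i\mapsto w_iv_i/a_i(T)$. The tail coordinates are then uniformly small, so Theorem~\ref{thm:main}(i) holds in $C([0,1];\HH_2)$.
\end{remark}

Assumption~\ref{ass} is formulated in the time domain, as in \cite{DM,MRV}. It has the following spectral counterpart.

\begin{proposition}\label{prop:spec}
Let $\TT=\ZZ$ and $0\le A\le(1-\varepsilon)\Id$. Suppose that
\[
R(t)=\int_{-\pi}^\pi e^{it\omega}|\omega|^{-A/2}M(\omega)|\omega|^{-A/2}\,d\omega,
\]
where $M$ is a bounded measurable family of nonnegative operators on the complexification of $\HH$, $M(-\omega)=\overline{M(\omega)}$, and $M(0+)$ exists in norm. Then Theorem~\ref{thm:main}(i), apart from the sentence on independence, holds with $B=\Id-A$ and $\kappa=1$.
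\end{proposition}

This is the setting of \cite[Remark~3.2]{DRZ} without diagonality, but with convergence in norm in place of strong convergence. The theorem of \cite{DRZ} allows nonuniform convergence, so it is not literally a special case of ours.

\section{Construction of the limits}\label{sec:lim}

\subsection{Processes of Hermite type}\label{sec:herm}

Let $\beta_j\in(0,1)$ be at most countably many numbers with $\inf_j\beta_j>0$, and let $\Lambda$ be a bounded operator on the corresponding space $\ell^2$. Put
\begin{equation}\label{eq:K}
K_{jj'}(t)=K_{j'j}(-t)=\Lambda_{jj'}\,t^{-(\beta_j+\beta_{j'})/2},\qquad t>0 .
\end{equation}
A \emph{fractional noise} is a centered Gaussian family $Y_j(f)$, indexed by step functions on $[0,1]$, with
\[
\E Y_j(f)Y_{j'}(f')=\iint f(s)f'(s')K_{jj'}(s-s')\,ds\,ds'.
\]
For $\Lambda=\Id$ the processes $Y_j(\one_{[0,t]})$ are independent fractional Brownian motions.

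Let $\Pi_N$ be the operator that averages over the dyadic intervals of length $2^{-N}$, and let $\Pi_\infty=\Id$.

\begin{lemma}\label{lem:avg}
Let $b_1,\dots,b_l>0$ have sum $b<1$, and let $|k_i(s,s')|\le C|s-s'|^{-b_i}$ on $[0,1]^2$. Put
\[
A_{N,N'}=\int_0^t\!\!\int_0^{t'}\prod_{i=1}^l(\Pi_N\otimes\Pi_{N'})k_i,\qquad N,N'\le\infty .
\]
Then $A_{N,N'}\to A_{\infty,\infty}$ as $\min(N,N')\to\infty$. For fixed $N,N'$, the quantity $A_{N,N'}$ is continuous under almost everywhere convergence of kernels satisfying the same bounds.
\end{lemma}

\begin{proof}
Put $r_i=b/b_i$. Then $\sum_i1/r_i=1$ and $|s-s'|^{-b_i}\in L^{r_i}([0,1]^2)$. On this space the operators $\Pi_N\otimes\Pi_{N'}$ are contractions that converge strongly to the identity. Both claims follow from H\"older's inequality and dominated convergence.
\end{proof}

Let $Y_j^N(s)=2^NY_j(\one_J)$, where $J\ni s$ is the dyadic interval of length $2^{-N}$. For $0<\beta\cdot\kk<1$ put $Z_\kk^N(t)=\int_0^t\wick{\prod_jY_j^N(s)^{k_j}}\,ds$. By Wick's formula, $\E Z_\kk^N(t)Z_{\kk'}^{N'}(t')$ is a finite sum of terms $A_{N,N'}$ with $b=\beta\cdot(\kk+\kk')/2$. Hence $Z_\kk(t)=\lim_NZ_\kk^N(t)$ exists in $L^2$. Let $(e_j)$ be the standard basis of $\ell^2$. For a finite sum \eqref{eq:Z} and $c=\sum c_\kk e^{\diamond\kk}$, the same computation gives
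\begin{equation}\label{eq:var}
\E|Z(t)-Z(t')|^2=\frac{2|t-t'|^{2-\lambda}}{(1-\lambda)(2-\lambda)}\,\ip c{\Gamma(\Lambda)c}.
\end{equation}
The orders $|\kk|$ are at most $\lambda/\inf_j\beta_j$, so $\ip c{\Gamma(\Lambda)c}\le C\sum\kk!\,c_\kk^2$. Thus the series \eqref{eq:Z} converges in $L^2$ and has a continuous version. By the homogeneity of \eqref{eq:K} it is $H$-self-similar with stationary increments. For $\Lambda=\Id$ these are the limits in \cite{DRZ}, written in the time domain. Related processes are studied in \cite{MT,BT}.

\subsection{The imaginary chaos process}

Fix $\lambda\in(0,1)$. Let $\varphi$ be the Gaussian field on $(-1,2)$ with covariance $\log(3/|s-s'|)$. Let $\mathcal M=3^{-\lambda/2}\,\wick{e^{i\sqrt\lambda\varphi}}$ be its imaginary multiplicative chaos \cite[Theorem~1.1]{JSW}. Its moments are given by the Coulomb gas formula
\begin{equation}\label{eq:mu}
\E|\mathcal M(f)|^{2k}=\mu_k(f):=\int\prod_{i=1}^{2k}f(s_i)\prod_{i<j}|s_i-s_j|^{(-1)^{i+j}\lambda}\,ds
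\end{equation}
for real $f$. The kernel is integrable by the proof of Lemma~\ref{lem:Xi}, so $\mathcal M$ and \eqref{eq:mu} extend to step functions on $[0,1]$. Let $\zeta$ have independent standard normal real and imaginary parts and be independent of $\mathcal M$. Define
\begin{equation}\label{eq:Xi}
\Xi_\lambda(t)=\Re\bigl(\zeta\,\mathcal M(\one_{[0,t]})\bigr).
\end{equation}

\begin{lemma}\label{lem:Xi}
For $p\in(\lambda,1)$ we have $\mu_k(f)\le\|f\|_\infty^{2k}(Ck)^{k\lambda/p}$. The process $\Xi_\lambda$ is $(1-\lambda/2)$-self-similar with stationary increments, and no element of a finite sum of Wiener chaoses has the law of $\Xi_\lambda(1)$.
\end{lemma}

\begin{proof}
Write $x_i$ and $y_i$ for the variables with odd and even index. As is classical for the Coulomb gas \cite{Fro}, Cauchy's determinant formula shows that the kernel in \eqref{eq:mu} equals $|\det((x_i-y_j)^{-1})|^\lambda$. By Hadamard's inequality this is at most
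\[
\prod_i\Bigl(\sum_j|x_i-y_j|^{-2}\Bigr)^{\lambda/2}\le\prod_i\Bigl(\sum_j|x_i-y_j|^{-p}\Bigr)^{\lambda/p}.
\]
Integrating each $x_i$ and using Jensen's inequality gives the bound on $\mu_k$.

Given $\mathcal M$, the variable $\Re(\zeta\mathcal M(f))$ is centered Gaussian with variance $|\mathcal M(f)|^2$. Its law is therefore determined by the numbers $\mu_k(f)$. They are translation invariant and scale with exponent $(2-\lambda)k$, which gives the second claim.

Let $\mu_k=\mu_k(\one_{[0,1]})$. Since $\E\Xi_\lambda(1)^{2k}=(2k-1)!!\,\mu_k$ and $\lambda/p<1$, we have $\E e^{\theta|\Xi_\lambda(1)|}<\infty$ for all $\theta$. A Gaussian polynomial $F$ of exact degree $q\ge1$ satisfies $\mathbb P(|F|>x)\ge\exp(-Cx^{2/q})$ for large $x$ \cite[Theorem~6.12]{Jan}. So a Gaussian polynomial with the law of $\Xi_\lambda(1)$ would have degree one, which forces $\mu_2=\mu_1^2$. Now put
\[
r=\frac{|x_1-x_2||y_1-y_2|}{|x_1-y_2||x_2-y_1|}.
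\]
Exchanging $x_2$ and $y_2$ turns $r$ into $1/r$. Hence
\[
\mu_2-\mu_1^2=\int_{[0,1]^4}|x_1-y_1|^{-\lambda}|x_2-y_2|^{-\lambda}\Bigl(\frac{r^\lambda+r^{-\lambda}}2-1\Bigr)\,dx\,dy>0 .\qedhere
\]
\end{proof}

\section{Proofs of the limit results}\label{sec:proofs}

Assumption~\ref{ass} is in force except in Section~\ref{sec:nogap}. For real $s,s'$ it gives
\begin{equation}\label{eq:two}
\iota_s^*\iota_{s'}=D(|s-s'|)L(s,s')D(|s-s'|),\qquad\sup_{s,s'}\|L(s,s')\|<\infty,
\end{equation}
\begin{equation}\label{eq:Lconv}
\|L(Ts,Ts')-L(T)\|\to0\quad\text{as }T\to\infty,\quad\text{for fixed }s>s'.
\end{equation}
When $\TT=\ZZ$, we use here that $D(t)D(t')^{-1}$ is bounded for $|t-t'|\le1$ and tends to $\Id$ as $t\to\infty$.

For $v\in(0,1]$ put $\varrho=(1+Tv)/(1+T)\in[v,1]$ and
\[
E_T(v)=D(Tv)D(T)^{-1}=\bigl(\kappa(Tv)/\kappa(T)\bigr)^{1/2}\varrho^{-B/2}.
\]
By Potter's bounds, $\kappa(Tv)/\kappa(T)$ and its reciprocal are at most $C_\eta\varrho^{-\eta}$ for every $\eta>0$. For $b<1$ let $\fF_b$ be the range of $\one_{[0,b]}(\cL)$. Its elements have order at most $q_*$. Therefore
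\begin{equation}\label{eq:E}
\|\Gamma(E_T(v))f\|^2\le C_\eta v^{-b-\eta}\|f\|^2\quad(f\in\fF_b),\qquad\|E_T(v)^{-1}\|^2\le C\varrho^{\varepsilon/2}.
\end{equation}
Define the rescaled kernels
\[
\Phi_T(f;s)=\Gamma\bigl(\iota_{Ts}D(T)^{-1}\bigr)f,\qquad s\in[0,1].
\]
They satisfy $\Phi_T(f\diamond f';s)=\Phi_T(f;s)\diamond\Phi_T(f';s)$. With $v=|s-s'|$, \eqref{eq:two} gives
\begin{equation}\label{eq:ip}
\ip{\Phi_T(f;s)}{\Phi_T(f';s')}=\ip{\Gamma(E_T(v))f}{\Gamma(L(Ts,Ts'))\Gamma(E_T(v))f'}.
\end{equation}
Hence, for $f\in\fF_b$ and $f'\in\fF_{b'}$,
\begin{equation}\label{eq:dom}
|\ip{\Phi_T(f;s)}{\Phi_T(f';s')}|\le C_\eta|s-s'|^{-(b+b')/2-\eta}\|f\|\|f'\| .
\end{equation}

We also need a covariance bound for a general $f\in\fF$. Let $f^\le$ and $f^>$ be its parts of order at most $q_*$ and above $q_*$. The function $\psi(t)=(\kappa(t)(1+t)^{-\varepsilon})^{q_*+1}$ is integrable. We apply \eqref{eq:two} to all tensor factors of $f^\le$ and to $q_*+1$ factors of $f^>$, and we use $\|\iota_s^*\iota_{s'}\|\le1$ on the remaining factors. With $t=|s-s'|$ this gives
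\begin{equation}\label{eq:cov}
|\ip{\Gamma(\iota_s)f}{\Gamma(\iota_{s'})f}|\le C\bigl(\|\Gamma(D(t))f^\le\|^2+\psi(t)\|f^>\|^2\bigr).
\end{equation}
For $f=g$ the right side is at most $C\bar m(t)$, where $\bar m=m+\psi$.

\subsection{Reduction principle}

If $\lambda<1$, put
\[
\lambda'=\frac{1+\lambda}2,\qquad g^\flat=\one_{[0,\lambda']}(\cL)g,\qquad c_T=m(T)^{-1/2}\,\Gamma(D(T))g^\flat\in\fF_{\lambda'}.
\]

\begin{proposition}\label{prop:red}
If $\lambda>1$, then $m$ is integrable. If $\lambda\le1$, then $m$ is regularly varying with index $-\lambda$. If $\lambda<1$, then $\|c_T\|\to1$, $\|(\cL-\lambda)c_T\|\to0$, and
\begin{gather}
\frac{S_T(t)}{a(T)}-\int_0^t\cI(\Phi_T(c_T;s))\,ds\to0\quad\text{in }L^2,\label{eq:red}\\
\E|S_T(t)-S_T(t')|^2\le C\,a(T)^2|t-t'|^{2-\lambda'}.\label{eq:tight}
\end{gather}
\end{proposition}

\begin{proof}
Let $\nu_q$ be the spectral measure of $g_q$. Then
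\[
m(t)=\sum_{q\le q_*}\kappa(t)^q\int(1+t)^{-x}\,\nu_q(dx)\le t^{-\lambda+o(1)},
\]
which settles the case $\lambda>1$.

Let $\lambda\le1$. Then $\lambda$ lies in the support of some $\nu_q$ with $q\le q_*$, so $m(t)=t^{-\lambda+o(1)}$. The region $x>\lambda+\eta$ contributes at most $t^{-\lambda-\eta+o(1)}$. Let $\pi_t$ be the probability measure in $(q,x)$ that is proportional to $\kappa(t)^q(1+t)^{-x}\nu_q(dx)$. These measures live on a fixed bounded set and concentrate at $x=\lambda$. Hence, for $v>0$,
\[
\frac{m(vt)}{m(t)}=\int\Bigl(\frac{\kappa(vt)}{\kappa(t)}\Bigr)^q\Bigl(\frac{1+vt}{1+t}\Bigr)^{-x}d\pi_t\to v^{-\lambda}.
\]

Let $\lambda<1$. The spectral measure of $c_T$ is the $x$-marginal of $\pi_T$ restricted to $[0,\lambda']$. This gives both claims on $c_T$. The integral in \eqref{eq:red} is exactly the contribution of $g^\flat$ to $S_T(t)/a(T)$. By \eqref{eq:cov}, the contribution of $g-g^\flat$ to $S_T(t)$ has variance at most $T^{2-\lambda'+o(1)}$, which is $o(a(T)^2)$.

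Finally, the left side of \eqref{eq:tight} is at most $CV(T|t-t'|)$, where $V(x)=x\int_0^x\bar m$. By Karamata's theorem $V(T)\le Ca(T)^2$. The function $V(x)x^{\lambda'-2}$ is bounded on bounded sets and regularly varying with positive index. So it is at most $CV(T)T^{\lambda'-2}$ on $(0,T]$, and \eqref{eq:tight} follows.
\end{proof}

\subsection{Kernel convergence}

A sequence of kernels is \emph{localized at $\beta$} if its spectral measures for $\cL$ are supported in $[\beta-\eta_n,\beta+\eta_n]$ with $\eta_n\to0$. Fix $T_n\to\infty$. A \emph{frame} is an at most countable family of sequences $p_{j,n}\in\HH^{\odot d_j}$, with $d_j\le q_*$, such that
\begin{enumerate}[label=(F\arabic*)]
\item $(p_{j,n})_n$ is primitive and localized at some $\beta_j\in[\varepsilon,1)$;
\item $\ip{p_{j,n}}{p_{j',n}}\to\delta_{jj'}$;
\item the limits $\Lambda_{jj'}=\lim_n\ip{p_{j,n}}{\Gamma(L(T_n))p_{j',n}}$ exist.
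\end{enumerate}
We say that $c_{T_n}$ has \emph{coefficients} $(c_\kk)$ in the frame if $c_\kk$ vanishes unless $\beta\cdot\kk=\lambda$, if $\sum\kk!\,c_\kk^2<\infty$, and if, for every finite set $F$,
\begin{equation}\label{eq:exp}
\lim_n\Bigl\|c_{T_n}-\sum_{\kk\in F}c_\kk p_n^{\diamond\kk}\Bigr\|^2=\sum_{\kk\notin F}\kk!\,c_\kk^2 .
\end{equation}

\begin{proposition}\label{prop:conv}
For every frame there is a fractional noise with parameters $(\beta,\Lambda)$. If $\lambda<1$ and $c_{T_n}$ has coefficients $(c_\kk)$ in the frame, then $S_{T_n}/a(T_n)$ converges in law in $C[0,1]$ to $\sum c_\kk Z_\kk$. This holds jointly for countably many functionals.
\end{proposition}

\begin{proof}
\emph{Step 1: the noise.} The operators $\Gamma(L(T_n))$ are uniformly bounded on orders at most $q_*$, so (F2) shows that $\Lambda$ is a bounded operator. Put $u_{j,n}(s)=\Phi_{T_n}(p_{j,n};s)$. By localization, $\Gamma(E_{T_n}(v))p_{j,n}-v^{-\beta_j/2}p_{j,n}\to0$ for fixed $v$. Thus \eqref{eq:Lconv} and \eqref{eq:ip} give
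\begin{equation}\label{eq:ptw}
\ip{u_{j,n}(s)}{u_{j',n}(s')}\to K_{jj'}(s-s'),\qquad s\ne s'.
\end{equation}
By \eqref{eq:dom}, for every $\eta>0$ and large $n$, the left side is bounded in modulus by $C_\eta|s-s'|^{-(\beta_j+\beta_{j'})/2-\eta}$. For an interval $J$ put $U_{j,n}(J)=\int_Ju_{j,n}(s)\,ds$. By dominated convergence,
\[
\ip{U_{j,n}(J)}{U_{j',n}(J')}\to\int_J\int_{J'}K_{jj'}(s-s')\,ds'\,ds .
\]
So $K$ is positive semidefinite, and the noise $Y$ exists.

\emph{Step 2: the sequences $U_{j,n}(J)$ are primitive.} Let $d=d_j\ge2$. We apply Lemma~\ref{lem:prim} to $f_n=\Gamma(D(T_n)^{-1})p_{j,n}$. Choose $b>\beta_j$ and $\eta>0$ with $b+\eta<1$. For large $n$ we have $p_{j,n}\in\fF_b$, so \eqref{eq:dom} gives $\|U_{j,n}(J)\|^2\le C|J|^{2-b-\eta}$. This is condition (a). Since $B\ge0$, a tensor with $\cL\le b$ also satisfies $\cL\le b$ on any subset of its factors. So the range of $p_{j,n}^{[r]}$ lies in $\fF_b$, and \eqref{eq:E} gives
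\[
\bigl\|D(T_nv)^{\otimes(d-r)}f_n^{[r]}D(T_n)^{\otimes r}\bigr\|_{\mathcal S_4}^2=\bigl\|E_{T_n}(v)^{\otimes(d-r)}p_{j,n}^{[r]}\bigr\|_{\mathcal S_4}^2\le Cv^{-b-\eta}\|p_{j,n}^{[r]}\|_{\mathcal S_4}^2 .
\]
As $p_{j,n}$ is primitive, condition (b) follows.

\emph{Step 3: monomials.} Let $\beta\cdot\kk<1$, and let $j_1,\dots,j_l$ list each index $j$ exactly $k_j$ times. For $N\le\infty$ put
\[
V_{\kk,n}^N(t)=\int_0^t\Pi_Nu_{j_1,n}(s)\diamond\dots\diamond\Pi_Nu_{j_l,n}(s)\,ds .
\]
Then $V^\infty_{\kk,n}(t)=\int_0^t\Phi_{T_n}(p_n^{\diamond\kk};s)\,ds$. For finite $N$, the kernel $V^N_{\kk,n}(t)$ is a fixed linear combination of Wick products of finitely many sequences $U_{j,n}(J)$. By Steps 1 and 2 and Lemma~\ref{lem:wick}, $\cI(V^N_{\kk,n}(t))$ converges in law to $Z^N_\kk(t)$, jointly in finitely many $\kk$ and $t$.

Symmetrization is bounded, so we may estimate $V^\infty_{\kk,n}-V^N_{\kk,n}$ with $\otimes$ in place of $\diamond$. In the notation of Lemma~\ref{lem:avg}, with $t'=t$ and $k_i(s,s')=\ip{u_{j_i,n}(s)}{u_{j_i,n}(s')}$, this gives
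\[
\|V^\infty_{\kk,n}(t)-V^N_{\kk,n}(t)\|^2\le C\,(A_{\infty,\infty}-2A_{\infty,N}+A_{N,N}).
\]
The lemma applies with $b_i=\beta_{j_i}+\eta$ for small $\eta$. By \eqref{eq:ptw}, the right side tends to zero when first $n\to\infty$ and then $N\to\infty$. The approximation theorem \cite[Theorem~3.2]{Bil} shows that $\cI(V^\infty_{\kk,n}(t))$ converges to $Z_\kk(t)$, jointly in law.

\emph{Step 4: the series.} For a finite set $F$ and large $n$, the difference in \eqref{eq:exp} lies in $\fF_{\lambda'}$. By \eqref{eq:dom}, its contribution to the integral in \eqref{eq:red} has limiting variance at most $C\sum_{\kk\notin F}\kk!\,c_\kk^2$. By \eqref{eq:var}, the tail of $\sum c_\kk Z_\kk(t)$ obeys the same bound. A second use of the approximation theorem, together with \eqref{eq:red}, gives joint convergence of finite-dimensional distributions. Tightness follows from \eqref{eq:tight}, since $2-\lambda'>1$.
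\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Part (i).} By Proposition~\ref{prop:red}, $a$ is regularly varying and the kernels $c_{T_n}$ satisfy the hypothesis of Lemma~\ref{lem:frame}. That lemma gives, along a subsequence, one frame in which the kernels of all the functionals have coefficients, with the stated properties. Proposition~\ref{prop:conv} gives the convergence. If $L(t)\to\Id$, then $\Lambda=\Id$ by (F2) and (F3).

\medskip\noindent\emph{Part (ii).} Put $N(T)=\int_0^T\bar m$. Then $a(T)^2\asymp TN(T)$, and $N$ is slowly varying by Proposition~\ref{prop:red} and Karamata's theorem. For every $\eta>0$,
\begin{equation}\label{eq:slow}
\int_0^T\Bigl(\frac{1+t}{1+T}\Bigr)^\eta\bar m(t)\,dt=o(N(T)).
\end{equation}
Indeed, for each $\delta\in(0,1)$ and large $T$ the integral is at most $(2\delta)^\eta N(T)+N(T)-N(\delta T)$.

By \eqref{eq:cov}, the increment of $S_T/a(T)$ over an interval $J$ has variance at most $C|J|$. Increments over disjoint intervals have covariance at most $Ca(T)^{-2}\int_0^Tt\,\bar m(t)\,dt$ in modulus, which tends to zero by \eqref{eq:slow}. Pass to a subsequence along which $\Var S_T(1)/a(T)^2\to\sigma^2$. The increments are stationary, up to an error $O(1/a(T))$ in $L^2$ when $\TT=\ZZ$. So the covariance function converges to $\sigma^2\min(t,t')$, first at rational times and then at all times.

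It remains to prove asymptotic normality. By \eqref{eq:cov}, the chaoses of order above $q_0\ge q_*$ contribute a variance of at most $C\sum_{q>q_0}\|g_q\|^2$, uniformly in $T$. By Lemma~\ref{lem:wick} it therefore suffices to check, for each fixed $q\ge2$, the conditions of Lemma~\ref{lem:prim} for $f=Tg_q/a(T)$. We have just seen (a). Since $\|\Gamma(D(t))g_q\|^2\le C_q\bar m(t)$, the second bound in \eqref{eq:E} gives
\[
\bigl\|D(Tv)^{\otimes(q-r)}f^{[r]}D(T)^{\otimes r}\bigr\|_{\mathcal S_4}^2\le\frac{T^2}{a(T)^2}\|E_T(v)^{-1}\|^{2r}\|\Gamma(D(Tv))g_q\|^2\le\frac{C_qT}{N(T)}\,\varrho^{\varepsilon/2}\,\bar m(Tv).
\]
Condition (b) now follows from \eqref{eq:slow}.

\medskip\noindent\emph{The converse.} Let $Z$ be as in \eqref{eq:Z}, with $c\ne0$. Discard the noises with $\beta_j>\lambda$, which do not occur, and put $B=\operatorname{diag}(\beta_j)$. By translation and scaling, $K$ is positive semidefinite on all of $\RR$, so $Y$ extends to $\RR$. The sequence $X'_n=(Y_j(\one_{(n-1,n]}))_j$ has covariance operators
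\[
R'(n)=\int_0^1\!\!\int_0^1K(n+s-s')\,ds\,ds'.
\]
They are bounded because $\|K(t)\|\le\|\Lambda\|\max(1,|t|^{-\lambda})$. Moreover $(1+n)^{B/2}R'(n)(1+n)^{B/2}\to\Lambda$ in norm.

Choose $\delta>0$ with $\delta^2R'(0)\le\Id$. Add to $\delta X'_n$ an independent i.i.d.\ Gaussian sequence with covariance $\Id-\delta^2R'(0)$. Multiplying the $j$th coordinate by $2^{-j}$ gives an $\ell^2$-valued sequence that satisfies Assumption~\ref{ass} with $\kappa=\delta^2$ and $L(n)\to\Lambda$. Take $g=\sum\delta^{-|\kk|}c_\kk e^{\diamond\kk}$. Then $c_T=c/\|c\|$ and $a(T)\sim\|c\|T^H$. Proposition~\ref{prop:conv}, applied to the constant frame $p_{j,n}=e_j$, gives $T^{-H}S_T\to Z$. \qed

\subsection{Proof of Corollary~\ref{cor}}

We may assume $\delta\le1$. Consider a subsequence and a frame as in the proof of Theorem~\ref{thm:main}(i), and keep only the indices with $\beta_j\le\lambda$. For large $n$, the kernel $p_{j,n}$ is a tensor over the range of $\one_{[0,b]}(B)$. Hence $\Lambda$ is self-adjoint and $\Lambda\ge\delta^{q_*}\Id$. By \eqref{eq:var}, $\E Z(1)^2$ lies between two positive constants that do not depend on the subsequence. The integral in \eqref{eq:red} has bounded chaos order, so hypercontractivity gives $\Var S_T(1)/a(T)^2\to\E Z(1)^2$. This proves the first claim.

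For the second claim, pass to a subsequence along which, in addition, $a(T_n)/b_n\to\theta\in[0,\infty]$. Since $\mathbb P(Z(1)\ne0)>0$ and $S_{T_n}(1)/b_n$ is tight, $\theta$ is finite. The limit is then $\theta Z$. \qed

\subsection{Proof of Theorem~\ref{thm:nogap}}\label{sec:nogap}

Let $x_j$ be the standardized coordinates in the eigenbasis of $B$, so that $\cL=\sum_j\beta_j(-\partial_j^2+x_j\partial_j)$. For every centered $F\in L^2(\gamma)$,
\begin{equation}\label{eq:semi}
\E F[X_t]F[X_0]=\int(1+|t|)^{-x}\,\nu_F(dx),\qquad t\in\TT .
\end{equation}
When $\beta_j$ is small, the increments of $\beta_j^{-1/2}x_j$ are almost logarithmically correlated. We take for $G$ a superposition of plane waves in such coordinates, with wave vectors that turn slowly towards ever smaller $\beta_j$.

\medskip\noindent\emph{Step 1: the functional.} Define a Lipschitz curve of unit vectors in $\ell^2$ by
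\[
\theta(l+\tau)=\cos(\pi\tau/2)\,e_l+\sin(\pi\tau/2)\,e_{l+1},\qquad l=1,2,\dots,\quad\tau\in[0,1].
\]
Fix $m_0\ge3$ with $\lambda+2/m_0<1$. For integers $m\ge m_0$ put
\[
\lambda_m=\lambda+1/m,\qquad\delta_m=e^{-m^3},\qquad z_m=(\lambda_m+\delta_m^{1/4})^{1/2}\,\theta(\log m).
\]
Each $l$ lies in the support of only finitely many $z_m$. So we can choose distinct indices $j(l)$, $j'(m)$, $j''(m)$ such that $\beta_{j'(m)},\beta_{j''(m)}\le\delta_m$, and $\beta_{j(l)}\le\delta_m$ whenever $z_{m,l}\ne0$. Put
\[
\varphi_m=\sum_lz_{m,l}\,\beta_{j(l)}^{-1/2}x_{j(l)},\qquad\zeta_m=x_{j'(m)}+ix_{j''(m)},\qquad F_m=\Re(\zeta_me^{i\varphi_m}).
\]
Then $\|F_m\|=1$, $\|\cL\zeta_m\|\le\sqrt2\,\delta_m$, and
\[
\cL e^{i\varphi_m}=\Bigl(|z_m|^2+i\sum_lz_{m,l}\,\beta_{j(l)}^{1/2}x_{j(l)}\Bigr)e^{i\varphi_m}.
\]
Since $\zeta_m$ and $\varphi_m$ depend on different coordinates, it follows that $\|(\cL-|z_m|^2)F_m\|\le3\delta_m^{1/2}$. By Chebyshev's inequality, $\widetilde F_m=\one_{[\lambda_m,\infty)}(\cL)F_m$ satisfies $\|F_m-\widetilde F_m\|\le3\delta_m^{1/4}$. Define
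\[
G=\sum_me^{-m/2}\widetilde F_m,\qquad b(T)^2=\sum_me^{-m}T^{2-\lambda_m},\qquad w_m=\frac{e^{-m}T^{2-\lambda_m}}{b(T)^2}.
\]
Changing the sign of $\zeta_m$ at all times preserves the law of $X$. This symmetry commutes with $\cL$, so it changes the sign of $\widetilde F_m$ and fixes every other $\widetilde F_{m'}$. Hence the processes $\widetilde F_m[X_s]$ are mutually uncorrelated, and $\nu_G=\sum_me^{-m}\nu_{\widetilde F_m}$. In particular $G$ is centered and has spectral rank $\lambda$.

By \eqref{eq:semi}, the $m$th term contributes at most $Cw_m|t-t'|^{2-\lambda_{m_0}}$ to the variance of an increment of $S_T/b(T)$. Summing over $m$ proves tightness.

\medskip\noindent\emph{Step 2: the relevant terms.} Put $u=\log T$ and $\mathcal W_T=\{m:|m-\sqrt u|\le u^{3/8}\}$. The weights $w_m$ are proportional to $\exp(-(m-\sqrt u)^2/m)$. For $m=\lceil\sqrt u\rceil$ we have $(m-\sqrt u)^2/m\le1$. Outside $\mathcal W_T$ this quantity is at least $u^{1/4}/2$ if $m\le2\sqrt u$, and at least $m/4$ otherwise. Thus $\sum_{m\notin\mathcal W_T}w_m\to0$. In particular $b(vT)^2/b(T)^2=\sum_mw_mv^{2-\lambda_m}\to v^{2H}$.

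For $m\in\mathcal W_T$ and large $T$ we have $\delta_m\le\exp(-u^{3/2}/2)$. Write $\zeta_m(s)$ and $\varphi_m(s)$ for the values at $X_s$. Replacing $\widetilde F_m[X_s]$ by $\Re(\zeta_m(0)e^{i\varphi_m(s)})$ changes $S_T(t)/b(T)$ in $L^2$ by at most
\[
T^{1/2}\bigl(3\delta_m^{1/4}+2(\delta_m\log(2+T))^{1/2}\bigr).
\]
The sum of these errors over $\mathcal W_T$ tends to zero. Also $T^{|z_m|^2-\lambda_m}\to1$ uniformly on $\mathcal W_T$. So, for a real step function $f$,
\begin{equation}\label{eq:cond}
\frac1{b(T)}\int f\,dS_T=\sum_{m\in\mathcal W_T}\widetilde w_m^{1/2}\Re\bigl(\zeta_m(0)M_m\bigr)+o_{L^2}(1),
\end{equation}
where $\widetilde w_m=w_mT^{\lambda_m-|z_m|^2}$ satisfies $\sum_{\mathcal W_T}\widetilde w_m\to1$, and
\[
M_m=T^{|z_m|^2/2}\int_0^1f(s)e^{i\varphi_m(Ts)}\,ds .
\]
Given all the processes $\varphi_m$, the sum in \eqref{eq:cond} is centered Gaussian with variance $V_T=\sum_{\mathcal W_T}\widetilde w_m|M_m|^2$. It remains to show that $V_T$ converges in law to $|\mathcal M(f)|^2$. By Lemma~\ref{lem:Xi} this law is determined by its moments. So it suffices to prove, for every $k$ and every choice of $m_1,\dots,m_k\in\mathcal W_T$ depending on $T$, that
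\begin{equation}\label{eq:mom}
\E|M_{m_1}|^2\cdots|M_{m_k}|^2\to\mu_k(f).
\end{equation}

\medskip\noindent\emph{Step 3: the moments.} Put $y_{2i-1}=z_{m_i}$ and $y_{2i}=-z_{m_i}$. Then $\sum_iy_i=0$, and hence $\sum_{i<j}\ip{y_i}{y_j}=-\frac12\sum_i|y_i|^2$. Since $\log m$ varies by $o(1)$ on $\mathcal W_T$, we have $\ip{y_i}{y_j}\to(-1)^{i+j}\lambda$.

Let $\tau_{ij}=T|s_i-s_j|$ if $\TT=\RR$, and $\tau_{ij}=|\lceil Ts_i\rceil-\lceil Ts_j\rceil|$ if $\TT=\ZZ$. Using $\sum_iy_i=0$ in the Gaussian characteristic function, we find that the left side of \eqref{eq:mom} is the integral of $\prod_if(s_i)$ against
\[
T^{\frac12\sum_i|y_i|^2}\exp\Bigl(\sum_{i<j}\sum_ly_{i,l}\,y_{j,l}\,\frac{1-(1+\tau_{ij})^{-\beta_{j(l)}}}{\beta_{j(l)}}\Bigr).
\]
For the indices $l$ that occur, the fraction equals $\log(1+\tau_{ij})+o(1)$, uniformly in $s$. With $d_{ij}=(1+\tau_{ij})/T$, the kernel is therefore
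\[
(1+o(1))\prod_{i<j}d_{ij}^{\ip{y_i}{y_j}} .
\]
It converges almost everywhere to the kernel of \eqref{eq:mu}.

We dominate it by the usual pairing of nearest opposite charges. We have $|s_i-s_j|\le d_{ij}\le3$, and $d$ satisfies the triangle inequality. Choose $i,j$ of opposite parity with $d_{ij}$ minimal. For any other $i'$ with the parity of $i$ we have $d_{i'i}\le d_{i'j}+d_{ij}\le2d_{i'j}$, and symmetrically for the parity of $j$. Removing the pair and repeating, we obtain
\[
\prod_{i<j}d_{ij}^{(-1)^{i+j}\lambda}\le C_k\sum_{\pi}\prod_{i=1}^k|s_{2i-1}-s_{2\pi(i)}|^{-\lambda},
\]
where $\pi$ runs over the permutations of $\{1,\dots,k\}$. The right side lies in $L^p$ for $p<1/\lambda$. For large $T$, passing to the exponents $\ip{y_i}{y_j}$ costs at most a factor $C_k\prod_{i<j}|s_i-s_j|^{-\eta}$, with $\eta>0$ as small as we wish. By H\"older's inequality the product of the two bounds is integrable. Dominated convergence gives \eqref{eq:mom}. The remaining assertions are in Lemma~\ref{lem:Xi}. \qed

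\section{Additional results and their proofs}\label{sec:aux}

The first lemma, and Step 1 in the proof of the second, are contained in the representation theorem of \cite{Ass}. We include short proofs in the form we need.

\begin{lemma}\label{lem:wick}
Let $p_{1,n},\dots,p_{l,n}$ be primitive sequences of orders $d_1,\dots,d_l$, with $\ip{p_{i,n}}{p_{j,n}}\to\Sigma_{ij}$. Let $\xi$ be a centered Gaussian vector with covariance $\Sigma$. Then the variables $\cI(p_n^{\diamond\kk})$ converge to the Wick monomials $\wick{\xi^\kk}$, jointly in law and with all moments.
\end{lemma}

\begin{proof}
By the fourth moment theorem of Nualart and Peccati and its multivariate form due to Peccati and Tudor \cite[Theorems~5.2.7 and~6.2.3]{NP}, multiple integrals with vanishing contractions and converging covariances are asymptotically jointly Gaussian. So $\xi_n=(\cI(p_{i,n}))_i$ converges in law to $\xi$.

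The product formula writes $\cI(p_{i,n})\cI(p_n^{\diamond\kk})$ as a sum over the ways of pairing tensor slots of $p_{i,n}$ with slots of the factors of $p_n^{\diamond\kk}$. If $r\ge1$ slots are paired with one factor $p_{j,n}$, the term has norm at most $C\|p_{i,n}\otimes_rp_{j,n}\|$ by Cauchy--Schwarz. This tends to zero by primitivity, unless $r=d_i=d_j$. Hence
\[
\cI(p_{i,n})\,\cI(p_n^{\diamond\kk})=\cI\bigl(p_n^{\diamond(\kk+e_i)}\bigr)+\sum_jk_j\Sigma_{ij}\,\cI\bigl(p_n^{\diamond(\kk-e_j)}\bigr)+o_{L^2}(1),
\]
with the convention $\cI(p_n^{\diamond0})=1$. Up to the error, this is the recursion for the Wick polynomials $P_\kk$ with covariance $\Sigma$. By hypercontractivity and induction, $\cI(p_n^{\diamond\kk})-P_\kk(\xi_n)\to0$ in every $L^r$ with $r<\infty$, and all these variables are bounded in $L^r$. The lemma follows.
\end{proof}

The next lemma explains why the limit has only countably many exponents, even if $B$ has continuous spectrum.

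\begin{lemma}\label{lem:frame}
For $i=1,2,\dots$, let $c_n^{(i)}\in\fF$ have order at most $q_*$. Suppose that $\|c^{(i)}_n\|\to1$ and $\|(\cL-\lambda_i)c_n^{(i)}\|\to0$, where $\lambda_i<1$. Along a subsequence there is a frame in which every $c_n^{(i)}$ has coefficients $c^{(i)}_\kk$, with $\sum\kk!\,(c_\kk^{(i)})^2=1$. Each $\beta_j$ is a sum of $d_j$ points of the spectrum of $B$. If $c_n^{(i)}$ has no component of order $d\cdot\kk$ for any $n$, then $c^{(i)}_\kk=0$.
\end{lemma}

\begin{proof}
Fix a free ultrafilter $\mathcal U$ on the positive integers. For $q\le q_*$ let $\mathfrak U_q$ be the ultrapower of $\HH^{\odot q}$. This is the Hilbert space of bounded sequences, with inner product $\lim_{\mathcal U}\ip{f_n}{f'_n}$, modulo the sequences of norm zero. The product $\diamond$ and the operator $\cL$ act termwise. Both are bounded, $\cL$ is self-adjoint, and
\begin{equation}\label{eq:der}
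\cL(f\diamond f')=\cL f\diamond f'+f\diamond\cL f'.
\end{equation}
The class $c^{(i)}\in\bigoplus_q\mathfrak U_q$ of $(c_n^{(i)})$ is a unit eigenvector of $\cL$ with eigenvalue $\lambda_i$.

\emph{Step 1: primitive elements generate.} Let $\mathfrak D_q\subset\mathfrak U_q$ be the closed span of the products $f\diamond f'$ with $f\in\mathfrak U_{q-r}$, $f'\in\mathfrak U_r$ and $1\le r<q$. Let $\mathfrak P_q=\mathfrak D_q^\perp$. If $p\in\mathfrak P_q$, then $\lim_{\mathcal U}\|p_n^{[r]}\|_{\rm op}=0$ for all $r$. Indeed, we may test $p$ against $f\diamond f'$, where $f_n$ and $f_n'$ are top singular vectors of $p_n^{[r]}$. By induction on $q$, the products $p_1\diamond\dots\diamond p_l$ with $p_i\in\mathfrak P_{d_i}$ and $\sum d_i=q$ span a dense subspace of $\mathfrak U_q$.

Countably many $\mathcal U$-limits of real sequences are always attained along one subsequence. Lemma~\ref{lem:wick} therefore gives, for elements of the spaces $\mathfrak P_d$,
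\begin{equation}\label{eq:perm}
\ip{p_1\diamond\dots\diamond p_l}{p'_1\diamond\dots\diamond p'_{l'}}=\delta_{ll'}\sum_\pi\prod_i\ip{p_i}{p'_{\pi(i)}},
\end{equation}
where $\pi$ runs over all permutations. In particular, the product extends to a bounded map $\mathfrak P_{d_1}\otimes\dots\otimes\mathfrak P_{d_l}\to\mathfrak U_q$.

\emph{Step 2: only the point spectrum contributes.} By \eqref{eq:der}, $\cL$ preserves $\mathfrak D_q$. Being self-adjoint, it also preserves $\mathfrak P_q$. Split each $\mathfrak P_d$ into the pure point and continuous subspaces of $\cL$. By \eqref{eq:der}, the product map intertwines $\cL$ with the sum of the copies of $\cL$ on the factors, so it also intertwines their spectral projections. The spectral measure of $p_1\otimes\dots\otimes p_l$ is the convolution of the spectral measures of the $p_i$. It has no atoms if some $p_i$ lies in a continuous subspace. In that case $p_1\diamond\dots\diamond p_l$ is orthogonal to every eigenvector of $\cL$.

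Choose orthonormal bases of the pure point subspaces consisting of eigenvectors $p_j\in\mathfrak P_{d_j}$, with eigenvalues $\beta_j$. By \eqref{eq:der} and \eqref{eq:perm}, the monomials $p^{\diamond\kk}$ are orthogonal eigenvectors with eigenvalues $\beta\cdot\kk$ and squared norms $\kk!$. By the previous paragraph and Step 1, their closed span contains every eigenvector. Thus
\[
c^{(i)}=\sum_{\beta\cdot\kk=\lambda_i}c^{(i)}_\kk p^{\diamond\kk},\qquad\sum_\kk\kk!\,(c_\kk^{(i)})^2=1 .
\]
Since $p^{\diamond\kk}\in\mathfrak U_{d\cdot\kk}$, the last claim of the lemma holds. We keep only the countably many $p_j$ that occur in these expansions. They satisfy $\varepsilon\le\beta_j<1$.

\emph{Step 3: return to sequences.} Choose representatives $p_{j,n}$. Pass to a subsequence along which the following converge to their $\mathcal U$-limits: the norms $\|p_{j,n}^{[r]}\|_{\rm op}$ and $\|(\cL-\beta_j)p_{j,n}\|$, the inner products in (F2) and (F3), and the norms in \eqref{eq:exp}. Put $\eta_{j,n}=\|(\cL-\beta_j)p_{j,n}\|^{1/2}$, which tends to zero. Project $p_{j,n}$ onto the spectral interval $[\beta_j-\eta_{j,n},\beta_j+\eta_{j,n}]$. This changes it by at most $\eta_{j,n}$ and produces a frame. Finally, $\beta_j$ lies in the spectrum of $\cL$ on $\HH^{\otimes d_j}$, which is the $d_j$-fold sum of the spectrum of $B$.
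\end{proof}

The third lemma gives asymptotic normality in both regimes. Its proof is an almost orthogonality argument in the spirit of Cotlar and Stein.

\begin{lemma}\label{lem:prim}
Let $q\ge2$, $f_n\in\HH^{\odot q}$, and $U_n(J)=\int_J\Gamma(\iota_{T_ns})f_n\,ds$ for intervals $J\subset[0,1]$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $\|U_n(J)\|^2\le C|J|$ for all $J$ and all large $n$;
\item $\int_0^1\|D(T_nv)^{\otimes(q-r)}f_n^{[r]}D(T_n)^{\otimes r}\|_{\mathcal S_4}^2\,dv\to0$ for $1\le r<q$.
\end{enumerate}
Then $U_n(J)$ is primitive for every $J$.
\end{lemma}

\begin{proof}
Fix $r$. Write $T=T_n$, $f=f_n^{[r]}$ and $R_{st}=\iota_{Ts}^*\iota_{Tt}$, and let $h(v)$ be the integrand in (b). Let $J,J'$ be intervals at positive distance. Expanding the Hilbert--Schmidt norm gives
\[
\|U_n(J)\otimes_rU_n(J')\|^2=\int\Tr\bigl(R_{ts}^{\otimes(q-r)}f\,R_{ss'}^{\otimes r}f^*\,R_{s't'}^{\otimes(q-r)}f\,R_{t't}^{\otimes r}f^*\bigr)\,ds\,dt\,ds'\,dt',
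\]
where $s,t\in J$ and $s',t'\in J'$. Factor each $R$ as in \eqref{eq:two}, and attach the operators $D$ to the neighboring copies of $f$ and $f^*$. The distances $w=|s-s'|$ and $w=|t-t'|$ are bounded below, so $D(Tw)=D(T)E_T(w)$ with $E_T(w)$ uniformly bounded. By H\"older's inequality for Schatten norms, the trace is at most $Ch(|s-t|)h(|s'-t'|)$ in modulus. Hence
\begin{equation}\label{eq:far}
\|U_n(J)\otimes_rU_n(J')\|\le C_{J,J'}\int_0^1h(v)\,dv\to0 .
\end{equation}

Now split any interval $J$ into $N$ equal intervals $J_i$, and put $A_i=U_n(J_i)^{[r]}$. Let $A$ be the sum of the $A_i$ over the indices of one parity. For distinct $i,j$ of that parity, \eqref{eq:far} with $r$ and with $q-r$ shows that $A_iA_j^*$ and $A_i^*A_j$ tend to zero in $\mathcal S_2$. So only the terms with four equal indices survive in $\Tr(A^*AA^*A)$. By (a),
\[
\limsup_n\|A\|_{\mathcal S_4}^4\le\limsup_n\sum_i\|A_i\|_{\mathcal S_2}^4\le C/N .
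\]
Adding the two parities gives $\limsup_n\|U_n(J)^{[r]}\|_{\mathcal S_4}\le CN^{-1/4}$ for every $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spec}]
Realize $\mathfrak H$ inside the space of square-integrable functions $u$ from $[-\pi,\pi]$ to the complexification of $\HH$ with $u(-\omega)=\overline{u(\omega)}$. Put $(\iota^1_th)(\omega)=e^{-it\omega}|\omega|^{-A/2}h$. Then we may take $\iota_t=V\iota_t^1$, where $V$ is multiplication by $M(\omega)^{1/2}$. Let $\chi$ be smooth, even, supported in $(-\pi,\pi)$ and equal to one near zero. Put $\iota^0_t=V_0\iota_t^1$, where $V_0$ is multiplication by $\chi(\omega)M(0\pm)^{1/2}$ and $\pm$ is the sign of $\omega$.

The family $\iota^1$ satisfies \eqref{eq:two}, because $|\int_{-\pi}^\pi e^{it\omega}|\omega|^{-\alpha}d\omega|\le C(1+|t|)^{\alpha-1}$ uniformly in $\alpha\in[0,1-\varepsilon]$. For $t\ge1$,
\[
t^{B/2}(\iota_t^0)^*\iota_0^0\,t^{B/2}=\int_\RR e^{ix}\chi(x/t)^2|x|^{-A/2}M(0\pm)|x|^{-A/2}\,dx .
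\]
On $|x|\ge1$, the second derivative of the factor multiplying $e^{ix}$ is $O(x^{-2})$ uniformly in $t$, and it converges pointwise in norm. After a smooth cutoff near zero, two integrations by parts show that the integral converges in norm as $t\to\infty$. So $\iota^0$ satisfies \eqref{eq:two} and \eqref{eq:Lconv}. Our analysis of the integral in \eqref{eq:red} used no other property of $\iota$, so it applies to $\iota^0$.

Since $V$ is bounded, the variance bounds that \eqref{eq:cov} gives for time integrals pass from $\iota^1$ to $\iota$. For orders above $q_*$ we use $\iota=V\iota^1$ on $q_*+1$ factors only. Hence Proposition~\ref{prop:red} holds for $X$.

It remains to show that $(\Gamma(V)-\Gamma(V_0))U_T=o(a(T))$, where $U_T=\int_0^{Tt}\Gamma(\iota^1_s)g^\flat\,ds$ has norm $O(a(T))$. On the frequencies in $[-\delta,\delta]^q$, the norm of $V^{\otimes q}-V_0^{\otimes q}$ tends to zero with $\delta$. On the set $|\omega_i|>\delta$, the factor $|\omega_i|^{-A/2}$ is bounded. Integrating first in $\omega_i$ and using Parseval's identity, we see that this part of $U_T$ has squared norm at most $C_\delta T=o(a(T)^2)$.
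\end{proof}

\section{Applications}\label{sec:app}

\subsection{The squared norm}\label{sec:norm}

Let $\TT=\RR$, and let $X$ have independent coordinates with variances $\sigma_j^2>0$ and correlations $(1+|t|)^{-\beta_j}$, where $\beta_j=\beta+1/j$ and $0<\beta<1/2$. The functional $G[x]=\|x\|^2-\E\|X_0\|^2$ lies in the second chaos and has spectral rank $2\beta$. Up to a vanishing error,
\[
c_T=2^{-1/2}\sum_jw_j^{1/2}e_j^{\diamond2},\qquad w_j\propto\sigma_j^4(1+T)^{-2/j},\qquad\sum_jw_j=1 .
\]
If $\sigma_j=1/j$, then $\max_jw_j=O(1/\log T)$, so $c_T$ is primitive. After localization it is a frame with one element. By Proposition~\ref{prop:conv}, $S_T/a(T)$ converges to a fractional Brownian motion with index $1-\beta$. For every finite-dimensional truncation of $X$ with $\min_j\beta_j<1/2$, the limit is instead a Rosenblatt process.

If $\sigma_j$ decreases fast enough, the times at which $w_j=w_{j+1}$ are so far apart that both weights tend to $1/2$ there, while a single weight tends to one at suitable times in between. The limit along the latter times is a Rosenblatt process. Along the former it is a sum of two independent Rosenblatt processes, with the same variance and half the fourth cumulant. So no normalization of $S_T$ has a nonzero limit as $T\to\infty$.

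\subsection{Excursion areas of spherical Gaussian fields}

Let $X_t(x)=\sum_{\ell,m}C_\ell^{1/2}\xi_{\ell m}(t)e_{\ell m}(x)$ be an isotropic Gaussian field of unit variance on $\mathbb S^2\times\TT$. Here $C_\ell>0$, the $e_{\ell m}$ are the real spherical harmonics, and the $\xi_{\ell m}$ are independent standard stationary Gaussian processes with correlations $\rho_\ell$. As in \cite{MRV}, assume that
\[
\sup_\ell\bigl|(1+t)^{\beta_\ell}\rho_\ell(t)-1\bigr|\to0,\qquad0<\inf_\ell\beta_\ell\le\sup_\ell\beta_\ell<\infty .
\]
Then Assumption~\ref{ass} holds on $\HH=L^2(\mathbb S^2)$, with $L(t)\to\Id$. Let $G$ be the centered area of the set $\{x:X_t(x)\ge u\}$. Theorem~\ref{thm:main} applies for every level $u$ and every such sequence $(\beta_\ell)$.

We now suppose that $\beta_*=\inf_{\ell\ge1}\beta_\ell$ is not attained. The following cases are not covered by \cite{MRV,DRZ}. In all of them, rotation invariance gives convergence without subsequences.

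\begin{theorem}\label{thm:sphere}
Suppose that $\beta_\ell>\beta_*$ for all $\ell\ge1$. In each of the following cases, assume that $\lambda<\min(\beta_0,1)$.
\begin{enumerate}[label=(\roman*)]
\item $u\ne0$ and $\lambda=2\beta_*$.
\item $u=0$, the infimum of $\beta_\ell$ over even $\ell\ge2$ equals $\beta_*$, and $\lambda=3\beta_*$.
\item $u=0$, some even $\ell_0\ge2$ satisfies $\beta_{\ell_0}<\inf\{\beta_\ell:\ell\ge2\text{ even},\ \ell\ne\ell_0\}$, and $\lambda=\beta_{\ell_0}+2\beta_*$.
\end{enumerate}
Then $G$ has spectral rank $\lambda$, and $S_T/a(T)$ converges in law in $C[0,1]$ as $T\to\infty$. In (i) and (ii) the limit is a fractional Brownian motion with index $1-\lambda/2$. In (iii) it is
\[
(2\ell_0+1)^{-1/2}\sum_{|m|\le\ell_0}\int_0^tY_m(s)Y'_m(s)\,ds,
\]
where the $Y_m$ and $Y'_m$ are independent fractional noises with exponents $\beta_{\ell_0}$ and $2\beta_*$, respectively.
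\end{theorem}

In (iii) the functional $G$ is odd, so all its even chaoses vanish, yet the limit lies in the second chaos. An example is $\beta_\ell=(1+1/\ell)/10$ for odd $\ell$, $\beta_2=1/4$, and $\beta_\ell=9/10$ for the other even $\ell$.

\begin{proof}
Let $\phi$ be the standard normal density and $H_q$ the Hermite polynomials. The chaos expansion of the excursion area \cite{MRV} reads
\[
g_q=\frac{\phi(u)H_{q-1}(u)}{q!}\int_{\mathbb S^2}h_x^{\otimes q}\,dx,\qquad h_x=\sum_{\ell,m}C_\ell^{1/2}e_{\ell m}(x)\,e_{\ell m}.
\]
A monomial in harmonics of degrees $\ell_1,\dots,\ell_q$ has eigenvalue $\sum_i\beta_{\ell_i}$. It occurs in $g_q$ only if $\sum_i\ell_i$ is even. The kernel $g_1$ contains only the degree $0$. If $u\ne0$, then $g_2$ contains every pair $(\ell,\ell)$. If $u=0$, only odd $q$ occur, so every monomial contains an even degree. In that case $g_3$ contains every triple with even sum that satisfies the triangle inequalities \cite[Chapter~3]{MP}. Monomials that contain the degree $0$ have eigenvalue at least $\beta_0>\lambda$.

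These facts show that all eigenvalues that occur exceed $\lambda$. They approach $\lambda$ along $(\ell,\ell)$ in case (i), along $(\ell,\ell,\ell)$ with even $\ell$ in case (ii), and along $(\ell_0,\ell,\ell)$ in case (iii). So $\lambda$ is the spectral rank.

By Proposition~\ref{prop:red}, there are $\eta_T\to0$ such that $c'_T=\one_{[\lambda,\lambda+\eta_T]}(\cL)c_T$ satisfies $\|c_T-c_T'\|\to0$. The kernel $c'_T$ is rotation invariant. Call a degree $\ell\ge1$ \emph{slow} if $\beta_\ell\le\beta_*+\eta_T$. Since $\beta_*$ is not attained, the smallest slow degree $\ell_T$ tends to infinity.

The spaces of harmonics of fixed degree are inequivalent irreducible representations of the rotation group, of dimensions $2\ell+1$. Let $O\ge0$ be an operator on $\HH$ that commutes with rotations, has trace at most one, and vanishes outside the slow degrees. By Schur's lemma it is a scalar on each of these spaces, so
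\begin{equation}\label{eq:schur}
\|O\|_{\rm op}\le(2\ell_T+1)^{-1}.
\end{equation}

In cases (i) and (ii), for large $T$, the kernel $c_T'$ has order $2$ and $3$, respectively, and contains only slow degrees. Apply \eqref{eq:schur} to $O=(c_T'^{[1]})^*c_T'^{[1]}$. For order $3$ we also have $c_T'^{[2]}=(c_T'^{[1]})^*$. Hence $c'_T$ is primitive. It is a frame with one element, with exponent $\lambda$ and $\Lambda=1$. Proposition~\ref{prop:conv} gives the fractional Brownian limit along every sequence.

In case (iii), for large $T$,
\[
c'_T=\sum_{|m|\le\ell_0}e_{\ell_0m}\diamond p_{m,T},
\]
where the $p_{m,T}\in\HH^{\odot2}$ contain only slow degrees and are localized at $2\beta_*$. By rotation invariance, their Gram matrix commutes with the representation of degree $\ell_0$, so it is a multiple of the identity. Its trace is $\|c'_T\|^2$, which tends to one. The operator $O=\sum_m(p_{m,T}^{[1]})^*p_{m,T}^{[1]}$ also commutes with rotations, so \eqref{eq:schur} shows that each $p_{m,T}$ is primitive. Therefore the vectors $e_{\ell_0m}$ and $(2\ell_0+1)^{1/2}p_{m,T}$ form a frame with $\Lambda=\Id$. Proposition~\ref{prop:conv} completes the proof.
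\end{proof}

\end{document}
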